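# Viscous surface waves at critical regularity: large data, and global stability over a curved bottom

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a three-dimensional, horizontally infinite layer of viscous incompressible fluid with a free surface, under gravity and without surface tension. We prove local well-posedness in scaling-critical spaces, with no smallness assumption on the velocity or on the geometry. We also prove that the rest state over an asymptotically flat bottom of arbitrary size is globally asymptotically stable under small critical perturbations.

## 1. Introduction

### 1.1 The equations

Let $\Omega=\mathbb R^2\times(-1,0)$, with points $x=(x',z)$, top $\Sigma=\{z=0\}$ and bottom $\Sigma_b=\{z=-1\}$. Primes denote horizontal components. For a flow map $\eta$ put
$$F=(\partial_k\eta^i)_{ik},\quad J=\det F,\quad A=JF^{-T},\quad N=Ae_3=\partial_1\eta\times\partial_2\eta,\quad h=\eta^3|_\Sigma,$$
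$$\mathbb D_Fv=\nabla v\,F^{-1}+(\nabla v\,F^{-1})^T,\qquad \sigma_F(v,q)=(\nu\mathbb D_Fv-qI)A .$$
With viscosity $\nu>0$ and gravity $g>0$, the Lagrangian equations are
$$\begin{cases}\eta_t=v,\quad Jv_t=\operatorname{div}\sigma_F(v,q),\quad A:\nabla v=0&\text{in }\Omega,\\ \sigma_F(v,q)e_3=-ghN\ \text{ on }\Sigma,\quad v=0\ \text{ on }\Sigma_b,& (\eta,v)|_{t=0}=(\eta_0,v_0).\end{cases}\tag{1.1}$$
The physical bottom is $\eta_0(\Sigma_b)$.

### 1.2 Previous results

**Local theory.** Let $\Lambda=(1-\Delta')^{1/2}$. Gui and Li [GL] solve (1.1) locally in time when, for some $s>2$,
$$\Lambda^{s-1}v_0\in H^1,\quad v_0|_{\Sigma_b}=0,\quad h_0\in H^s,\quad \|\Lambda^{s-1}(F_0-I)\|_{H^1}\ll1.\tag{1.2}$$
The results that allow large data, such as [B1, Ab, Wu, RXZ, Sh], are also subcritical.

**Critical spaces.** Danchin–Hieber–Mucha–Tolksdorf [DHMT], Ogawa–Shimizu [OS1, OS2] and Shibata–Watanabe [SW] treat small velocities in $\dot B^{3/p-1}_{p,1}$, without gravity, in the half-space or a small perturbation of it. See also [MPS]. The large-data theorem of [SW] needs a flat initial surface and subcritical regularity.

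**Global theory in the infinite layer.** Guo and Tice [GT1] proved global existence and decay over a flat bottom, for small $H^{20}$ data with a low-frequency condition. Gui [G] gave a Lagrangian proof near the flat slab, using several tangential derivatives. Wang [W] removed the low-frequency condition from [GT1] and recorded the curved bottom as an open problem. Curved bottoms had been treated with surface tension [B2] and in the periodic case [GT2]. Earlier work is reviewed in [W].

### 1.3 New results

Let $\Delta_j$, $j\in\mathbb Z$, be the homogeneous Littlewood–Paley blocks **in $x'$ only**. Write $\|\cdot\|$ for the $L^2$ norm on $\Omega$ or $\Sigma$. For a positive weight $\omega$, let $B_\omega$ be the space of $f=\sum\Delta_jf$ with
$$\|f\|_\omega=\sum_j\omega_j\|\Delta_jf\|<\infty .$$
We use the following weights:

- $B^s$ has weight $2^{js}$.
- $X$, on $\Omega$, has weight $\min(2^j,2^{j/2})$.
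- $Z=B^0\cap B^2$, on $\Sigma$, has weight $\max(1,4^j)$.
- The seminorm $Y$, on $\Sigma$, has weight $\min(4^j,2^j)$.

With $C_zL^2=C([-1,0];L^2(\mathbb R^2))$, define $\mathcal M$ and $\mathcal A$ in the same way by
$$\|a\|_{\mathcal M}=\sum_j2^j\|\Delta_ja\|_{C_zL^2},\qquad \|a\|_{\mathcal A}=\|a\|_{\mathcal M}+\|\nabla'a\|_{B^{1/2}} .$$
Then $\mathcal A\subset\mathcal M\subset X\cap C_0(\overline\Omega)$. The Navier–Stokes scaling preserves $\|F-I\|_{\mathcal A}$, $\|v\|_{B^{1/2}}$ and $\|h\|_{B^2}$, so these spaces are critical.

A *configuration* is a real map $\eta\in C^1(\overline\Omega)$ with $F-I\in\mathcal A$ and $\inf J>0$. A field $f\in X$ is *$F$-solenoidal* if $\int f\cdot A\nabla\psi=0$ for all $\psi\in C_c^\infty(\overline\Omega)$ vanishing on $\Sigma$.

Let $\tilde h$ be the extension of $h$ with gradient $\sum_j\nabla e^{z|\nabla'|}\Delta_jh$. Put $p=q-g\tilde h$ and $\mathbf f(F)=-gF^{-T}\nabla\tilde h$. The momentum equation and the stress condition then read
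$$\int_\Omega\sigma_F(v,p):\nabla\phi=\int_\Omega J(\mathbf f(F)-v_t)\cdot\phi\qquad(\phi\in C_c^\infty(\overline\Omega),\ \phi|_{\Sigma_b}=0).\tag{1.3}$$
A *solution* on $[0,T]$ consists of configurations $\eta(t)=\eta_0+\int_0^tv$ with
$$v\in C([0,T];X)\cap W^{1,1}_{\rm loc}((0,T];X),\qquad\nabla v\in L^1(0,T;\mathcal A),\qquad v(0)=v_0 .$$
For almost every $t$ we require $A:\nabla v=0$, $v|_{\Sigma_b}=0$, and (1.3) for some $p(t)\in X$.

**Theorem 1 (large critical data).** Let $\eta_0$ be any configuration and let $v_0\in X$ be $F_0$-solenoidal.

1. For some $T>0$, (1.1) has a unique solution on $[0,T]$.
2. The map $t\mapsto(v,\nabla v,p)\in X\times\mathcal A\times\mathcal A$ is real analytic on $(0,T]$.
3. For data in an $\mathcal A\times X$ neighbourhood of $(F_0,v_0)$, the time $T$ is uniform, and $(v,\nabla v)\in C([0,T];X)\times L^1(0,T;\mathcal A)$ is a Lipschitz function of the data.
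4. If the maximal time $T^*$ is finite, then $\int_0^{T^*}\|\nabla v\|_{\mathcal A}\,dt=\infty$.

**Theorem 2 (global stability).** Let $\eta_*$ be any configuration with $\eta_*(x)=x$ for $z\ge-d$, for some $d\in(0,1)$. There are $\delta,C>0$ with the following property. If the data of Theorem 1 satisfy
$$\|F_0-F_*\|_{\mathcal A}+\|h_0\|_Z+\|v_0\|_X\le\delta,$$
then the solution is global and
$$\sup_{t\ge0}\big(\|v\|_X+\|h\|_Z\big)+\int_0^\infty\big(\|\nabla v\|_{\mathcal A}+\|h\|_Y\big)dt\le C\big(\|v_0\|_X+\|h_0\|_Z\big).\tag{1.4}$$
As $t\to\infty$, $\|v\|_X+\|h\|_Z\to0$ and $F-I$ converges in $\mathcal A$.

**Corollary 3.** Let $\beta,h_0\in\dot B^1_{2,1}\cap\dot B^2_{2,1}(\mathbb R^2)$ with $\inf(1+h_0-\beta)>0$, and let $\Omega_0=\{-1+\beta(y')<y_3<h_0(y')\}$. Let $u_0\in B^{1/2}_{2,1}(\Omega_0)=(L^2,H^1)_{1/2,1}$ be divergence free and tangent to the bottom. Then the problem with initial domain $\Omega_0$ and velocity $u_0$ has a unique local solution. If $\sup\beta<1$ and
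$$\|h_0\|_{\dot B^0_{2,1}\cap\dot B^2_{2,1}}+\|u_0\|_{B^{1/2}_{2,1}}\le\delta(\beta,\nu,g),$$
then the solution is global and converges to rest. The bottom profile $\beta$ need not be small.

**Comparison.** The trace inequality gives $\|a\|_{\mathcal A}\lesssim\|(a,\nabla a)\|_X$. Hence Theorem 1 applies as soon as $\Lambda^{s-1}(F_0-I)\in H^1$ and $\Lambda^{s-1}v_0\in L^2$ for some $s>3/2$. Compared with (1.2), it lowers $s$ to the critical endpoint and drops one further full derivative of $v_0$. It also removes the smallness and the no-slip condition on $v_0$. The solutions of [GL] lie in our uniqueness class, although we do not rederive their higher-order bounds.

To our knowledge, Theorem 1 is the first critical result for large data and large geometry, and Theorem 2 is the first critical global result in a layer with gravity. Theorem 2 answers Wang's question in three dimensions for asymptotically flat bottoms. It assumes the low-frequency condition $h_0\in\dot B^0_{2,1}$. This is weaker than the condition in [GT1], but [W] needs none for smooth data over a flat bottom. Our spaces neither contain nor are contained in the $L^p$-based spaces of the half-space results.

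**Method.** Integrability in time comes from $\ell^1$ summation, as in [DHMT]. We freeze the geometry at the final time, following Kato–Tanabe [KT], which avoids inhomogeneous boundary data in the local theory. We use the pressure norm of Mardal–Winther [MW] and Angenent's parameter trick [An]. Normal derivatives are recovered from the normal stress, in the spirit of [G]. Large coefficients are handled by Lemma 5.

## 2. Products and extrapolation

Let $\mathcal W$ be the class of weights with $1\le\omega_{j+1}/\omega_j\le2$, and $\mathcal W'$ the class with $2^{-1/2}\le\omega_{j+1}/\omega_j\le2$. Every $\omega\in\mathcal W$ satisfies $\omega_j\ge\omega_0\min(1,2^j)$.

For $0<\epsilon\le1$, the weight $\omega^\epsilon_j=\min(\epsilon^{1/2}2^j,2^{j/2})$ lies in $\mathcal W$. It defines a norm $X_\epsilon$ on $X$, and
$$\epsilon^{1/2}\|f\|_X\le\|f\|_{X_\epsilon}\le\|f\|_X,\qquad\lim_{\epsilon\to0}\|f\|_{X_\epsilon}=0.\tag{2.1}$$
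Call a function *band-limited* if its horizontal spectrum is compact in $\mathbb R^2\setminus\{0\}$. Such functions are dense in all our spaces.

**Lemma 4.**

(a) For $\omega\in\mathcal W'$, $\|af\|_\omega\le C\|a\|_{\mathcal M}\|f\|_\omega$ with an absolute constant. On $\Sigma$ the same holds with $B^1$ in place of $\mathcal M$.

(b) If $b\in\mathcal M$ is band-limited and $\omega\in\mathcal W$, then $\omega_0\|bf\|\le C_b\|f\|_\omega$. Consequently $\|bf\|_{B^{1/2}}\le C_b\|f\|_X$.

(c) $\mathcal M$ and $\mathcal A$ are Banach algebras. An element of $\mathbb C+\mathcal A$ that is bounded away from zero is invertible there.

*Proof.* (a) Put $\alpha_j=2^j\sum_{|l-j|\le2}\|\Delta_la\|_{C_zL^2}$. For $|j-k|>4$, Bernstein's inequality gives
$$\|\Delta_j(a\Delta_kf)\|\lesssim2^{-|j-k|}\alpha_{\max(j,k)}\|\Delta_kf\|.$$
Here we use $L^2\to L^\infty$ on $\Delta_kf$ if $j>k$, and $L^1\to L^2$ on the product if $j<k$. For $|j-k|\le4$ use $\|a\|_\infty$. Since $\omega_j/\omega_k\le2^{|j-k|}$, summation proves (a).

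(b) We have $\|b\Delta_kf\|\le C_b\min(1,2^k)\|\Delta_kf\|$, and $X\cap L^2\subset B^{1/2}$.

(c) The proof of (a), with suprema in $z$, shows that $\mathcal M$ is an algebra. Leibniz's rule and (a) give the same for $\mathcal A$. If $\inf|c|>0$, write $c=c_1-r$, where $c_1$ is a constant plus a band-limited function and $\|r\|_{\mathcal A}\ll\inf|c|$. The chain rule and $C_zH^2\subset\mathcal A$ give $\|c_1^{-k}\|_{\mathbb C+\mathcal A}\le C(c_1)k^2(\inf|c_1|)^{-k}$. So $\sum_kr^kc_1^{-k-1}$ converges to $1/c$. ∎

Below, $H$ is a product of $L^2$ spaces and closed subspaces of $H^1$. It carries an equivalent Hilbert norm invariant under horizontal translations. Duals and transposes refer to the bilinear pairing. The space $B_\omega(H)$ has norm $\sum\omega_j\|\Delta_jU\|_H$, also written $\|U\|_\omega$. The space $B_\omega(H^*)$ is defined likewise.

**Lemma 5.** Let $\mathcal T_0:H\to H^*$ and $L:H\to L^2(\Omega)^n$ commute with horizontal translations. Let $a\in\mathcal M^{n\times n}$ and $\mathcal T=\mathcal T_0+L^*aL$. Suppose that $\mathcal T_0$ and $\mathcal T$ are invertible, and that $L,\mathcal T_0,\mathcal T_0^{-1},\mathcal T^{-1}$ have norms at most $M$.

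Then $\mathcal T:B_\omega(H)\to B_\omega(H^*)$ is an isomorphism for every $\omega\in\mathcal W$. The inverses are consistent, and are bounded by a constant depending only on $M$ and $a$.

*Proof.* Normalize $\omega_0=1$. Write $a=a_1+a_2$ with $a_2$ band-limited and $\|a_1\|_{\mathcal M}\le\delta$, where $\delta$ is small in terms of $M$.

First let $U\in H$, $\mathcal TU=\Phi$ and $W=LU$. Then
$$\mathcal T\Delta_jU=\Delta_j\Phi-L^*[\Delta_j,a]W.$$
Bernstein's inequality gives $\|[\Delta_j,a_2]W\|\le C(a_2)2^j\|W\|$ for all $j$. For large $j$, the usual commutator estimate gives the bound $C(a_2)2^{-j}\sum_{|k-j|\le2}\|\Delta_kW\|$. Use the first bound up to a large index and the second beyond it, and treat $a_1$ by Lemma 4(a). Uniformly for $\omega\in\mathcal W'$ with $\omega_0=1$, this yields
$$\sum_j\omega_j\|[\Delta_j,a]W\|\le C\delta\|W\|_\omega+C(a_2,\delta)\|W\|.$$
Apply this with the weights $\min(\omega_j,k2^{-|j|/2})\in\mathcal W'$, for which the norm of $U$ is finite. Absorb the first term and let $k\to\infty$. We obtain
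$$\|\mathcal T^{-1}\Phi\|_\omega\lesssim\|\Phi\|_\omega+\|\Phi\|_{H^*}.\tag{2.2}$$

By a Neumann series, $\mathcal T_1=\mathcal T_0+L^*a_1L$ is invertible on both $H$ and $B_\omega(H)$. Moreover
$$\mathcal T^{-1}=\mathcal T_1^{-1}-\mathcal T^{-1}L^*a_2L\,\mathcal T_1^{-1}.$$
By Lemma 4(a,b), $L^*a_2L$ maps $B_\omega(H)$ into $B_\omega(H^*)\cap H^*$. So (2.2) gives $\|\mathcal T^{-1}\Phi\|_\omega\lesssim\|\Phi\|_\omega$ for band-limited $\Phi$, and the isomorphism follows by density. The inverses are consistent because every $B_\omega$ embeds in the space with weight $\min(1,2^j)\in\mathcal W$. ∎

## 3. The Stokes problem with frozen geometry

Let $V=\{v\in H^1(\Omega)^3:v|_{\Sigma_b}=0\}$ and $\|v\|_{V_\epsilon}^2=\epsilon^{-2}\|v\|^2+\|\nabla v\|^2$. For every real or complex gradient $F\in I+\mathcal A$, Piola's identity $\operatorname{div}A=0$ gives
$$\int_\Omega\psi A:\nabla\phi+\int_\Omega A\nabla\psi\cdot\phi=\int_\Sigma\psi N\cdot\phi\qquad(\psi\in H^1,\ \phi\in V).\tag{3.1}$$

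**Lemma 6.** Let $F$ be the gradient of a configuration.

(a) $\|v\|_{H^1}\lesssim\|\mathbb D_Fv\|$ for $v\in V$.

(b) Let $0<\epsilon\le1$ and $q\in L^2$. Suppose that $|\int qA:\nabla\phi|\le\|\phi\|_{V_\epsilon}$ for all $\phi\in H^1_0$. Then $q=q_1+q_2$ with $q_2\in H^1$ and $\|q_1\|+\epsilon\|\nabla q_2\|\lesssim1$. If the hypothesis holds for all $\phi\in V$, one can take $q_2|_\Sigma=0$.

*Proof.* (a) The matrix $F$ is uniformly continuous. Freeze it on small cubes and apply Korn's second inequality. This gives
$$\|v\|_{H^1(P)}\lesssim\|\mathbb D_Fv\|_{L^2(P)}+\|v\|_{L^2(P)}$$
uniformly over the columns $P=(y+(0,1)^2)\times(-1,0)$.

Suppose the last term could not be dropped uniformly for $v$ vanishing on the bottom. By the Arzelà–Ascoli and Rellich theorems, there would be a $C^1$ immersion $\eta_\infty$ of a column and a field $v\ne0$, vanishing on its bottom, with $\mathbb D_{F_\infty}v=0$. Then $v=c_1+c_2\times\eta_\infty$. On the bottom $c_2\times\partial_1\eta_\infty=c_2\times\partial_2\eta_\infty=0$, so $c_2=c_1=0$, a contradiction. Now sum over the columns.

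(b) Represent the functional as $\int f_1:\nabla\phi+\epsilon^{-1}f_0\cdot\phi$ with $\|(f_0,f_1)\|\le1$. Take $\ell\sim c\epsilon$ with $1/\ell\in\mathbb N$ and $c=c(F)$ small. For $y\in\ell\mathbb Z^3\cap\overline\Omega$ let $Q_y=(y+(-\ell,\ell)^3)\cap\Omega$, and let $c_y$ be the mean of $q$ on $Q_y$.

Solve $\operatorname{div}\psi=\overline{q-c_y}$ with $\psi\in H_0^1(Q_y)$ and $\|\nabla\psi\|\lesssim\|q-c_y\|_{L^2(Q_y)}$. Test with $\phi=A(y)^{-T}\psi$. By (3.1) the constant $c_y$ contributes nothing, and $A$ oscillates little on $Q_y$. Hence
$$\|q-c_y\|_{L^2(Q_y)}\lesssim\|(f_0,f_1)\|_{L^2(Q_y)}.$$
Under the stronger hypothesis, the same argument works for $y\in\Sigma$ with $c_y=0$, because $\psi$ need not vanish on $\Sigma$.

Let $\chi_y$ be the trilinear hat functions and put $q_2=\sum c_y\chi_y$. Then $q-q_2=\sum(q-c_y)\chi_y$ and $\nabla q_2=\sum(c_y-q)\nabla\chi_y$, which gives the bounds. ∎

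Let $H_\epsilon=V\times L^2$, with
$$\|(v,p)\|_{H_\epsilon}^2=\|v\|_{V_\epsilon}^2+\min\big\{\|p_1\|^2+\epsilon^2\|\nabla p_2\|^2:\ p=p_1+p_2,\ p_2\in H^1,\ p_2|_\Sigma=0\big\}.$$
The minimizing splitting is linear and commutes with translations. Define
$$\langle\mathcal T_{\lambda,F}(v,p),(\phi,r)\rangle=\int_\Omega\lambda Jv\cdot\phi+\sigma_F(v,p):\nabla\phi-rA:\nabla v .$$

Fix a configuration gradient $\bar F$; constants may depend on it. Let $\mathcal O$ be a small $\mathcal A$-ball of *complex* gradients centred at $\bar F$, which we shrink finitely many times. We use freely that a locally bounded Banach-valued map is holomorphic if its compositions with a separating family of continuous functionals are holomorphic [AN].

**Proposition 7.** There is $c_0>0$ with the following property. Let $F\in\mathcal O$, $\omega\in\mathcal W$, $\lambda\in\mathcal S=\{|\arg(\lambda+c_0)|\le3\pi/4\}$ and $\epsilon=(1+|\lambda|)^{-1/2}$. Then $\mathcal T_{\lambda,F}:B_\omega(H_\epsilon)\to B_\omega(H_\epsilon^*)$ has a uniformly bounded inverse, holomorphic in $(\lambda,F)$.

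*Proof.* By (3.1), $\int pA:\nabla\phi=\int p_1A:\nabla\phi-\int A\nabla p_2\cdot\phi$. Thus $\mathcal T_{\lambda,F}=\mathcal T_{\lambda,I}+L^*b(F)L$ with the uniformly bounded map
$$L(v,p)=(\epsilon^{-1}v,\lambda\epsilon v,\nabla v,p_1,\epsilon\nabla p_2).$$
The matrix $b(F)\in\mathcal A$ is independent of $\lambda$ and holomorphic in $F$.

Let $F=\bar F$ or $F=I$. For small $c_0$, Lemma 6(a) gives
$$\Big|\lambda\int J|v|^2+\frac\nu2\int J|\mathbb D_Fv|^2\Big|\gtrsim\|v\|_{V_\epsilon}^2\qquad(\lambda\in\mathcal S).$$
Lemma 6(b) is the uniform inf-sup condition for the pressure. By Brezzi's saddle point theorem [Br], these two properties make $\mathcal T_{\lambda,F}:H_\epsilon\to H_\epsilon^*$ uniformly invertible. Lemma 5 gives the claim at $\bar F$, and a Neumann series extends it to $\mathcal O$. ∎

Put $L_0(v,p)=(\nabla v,p)$. Then $\mathcal T_{0,F}=L_0^*(a^0+a(F))L_0$, where $a^0$ is constant, $a(F)\in\mathcal A$, and
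$$(a^0+a(F))(\nabla v,p)=(\sigma_F(v,p),-A:\nabla v).$$

**Lemma 8.** Let $F\in\mathcal O$, $f\in X$ and $\Gamma\in\mathcal A$. Let $U=\mathcal T_{0,F}^{-1}((f,0)+L_0^*\Gamma)$ and $W=L_0U$. For every $0<\epsilon\le1$,
$$\|W\|_{\mathcal A}\lesssim\Theta:=\|f\|_{X_\epsilon}+\epsilon^{-1}\big(\|W\|_{X_\epsilon}+\|\Gamma\|_{\mathcal A}\big).$$

*Proof.* We prove this for $\mathcal T=L_0^*(a^0+a)L_0$ with any $a$ near $a(\bar F)$ in $\mathcal A$. The equation implies $(a^0+a)W-\Gamma=(\sigma,0)$ with $-\operatorname{div}\sigma=f$. Assume first that $a$ is band-limited.

*Horizontal derivatives.* For $2^j>1/\epsilon$ use $\|\Delta_j(f,0)\|_{H_1^*}\lesssim2^{-j}\|\Delta_jf\|$. For $2^j\le1/\epsilon$ use $(f,0)=\mathcal TU-L_0^*\Gamma$ and $2^{3j/2}\le\epsilon^{-1}\omega_j^\epsilon$. Together these give $\|\nabla'(f,0)\|_{B^{1/2}(H_1^*)}\lesssim\Theta$.

Difference quotients show that $\nabla'W\in X$ and
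$$\mathcal T\nabla'U=\nabla'(f,0)+L_0^*\big(\nabla'\Gamma-(\nabla'a)W\big).$$
The quantity $\Xi=\|(\nabla'a)W\|_{B^{1/2}}$ is finite by Lemma 4(b). Invertibility on $B^{1/2}$ therefore gives
$$\|\nabla'(W,\sigma)\|_{B^{1/2}}\lesssim\Theta+\Xi.\tag{3.2}$$

*The supremum in $z$.* Put $\Pi=(\nabla'v,\sigma e_3)$. Then
$$\partial_z\Pi=\big(\nabla'\partial_zv,\,-f-\partial_1\sigma e_1-\partial_2\sigma e_2\big).$$
Apply $\|u\|_{C_zL^2}\lesssim\ell^{1/2}\|\partial_zu\|+\ell^{-1/2}\|u\|$ with $\ell=\min(\epsilon,2^{-j})$. This gives
$$2^j\|\Delta_j\Pi\|_{C_zL^2}\lesssim\omega_j^\epsilon\|\Delta_jf\|+(2^{3j/2}+\epsilon^{-1}\omega_j^\epsilon)\|\Delta_j(W,\sigma)\|.$$

When $\nabla'v=0$ and $\partial_zv=w$, we have
$$\sigma_F(v,p)e_3=\frac\nu J\big(|N|^2w+(w\cdot N)N\big)-pN,\qquad A:\nabla v=w\cdot N.$$
So the matrix of $W\mapsto(\nabla'v,\sigma_Fe_3,A:\nabla v)$ has determinant $\pm\nu^2|N|^6/J^2$. At $\bar F$ it is invertible over $\mathbb C+\mathcal A$ by Lemma 4(c), and this persists for nearby $a$. Hence
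$$\|W\|_{\mathcal M}\lesssim\|\Pi\|_{\mathcal M}+\|\Gamma\|_{\mathcal M}\lesssim\Theta+\|\nabla'(W,\sigma)\|_{B^{1/2}}.\tag{3.3}$$

*Absorption.* Fix a band-limited $a_2$ within $\delta$ of $a(\bar F)$, and require $\|a-a_2\|_{\mathcal A}\le2\delta$. Lemma 4(a,b) gives $\Xi\le C\delta\|W\|_{\mathcal M}+C_\delta\|W\|_X$, and $\|W\|_X\le\Theta$ by (2.1). For small $\delta$, the left sides of (3.2) and (3.3) are therefore $O(\Theta)$.

For general $a$, approximate it in $\mathcal A$ by band-limited matrices. The corresponding $(W,\sigma)$ converge in $X$. Fatou's lemma gives $\|\nabla'(W,\sigma)\|_{B^{1/2}}\lesssim\Theta$. The proof of (3.3) did not use band-limitedness, so the lemma follows. ∎

Let $(v,p)=\mathcal T_{\lambda,F}^{-1}(Jf,0)$ and define $R_F(\lambda)f=v$. Proposition 7 gives
$$\epsilon^{-2}\|v\|_\omega+\epsilon^{-1}\|(\nabla v,p_1)\|_\omega+\|\nabla p_2\|_\omega\lesssim\|f\|_\omega.\tag{3.4}$$
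Also $\mathcal T_{0,F}(v,p_1)=(Jf-\lambda Jv-A\nabla p_2,0)$. Lemma 8 and (3.4) with $\omega=\omega^\epsilon$ yield
$$\|\nabla R_F(\lambda)f\|_{\mathcal A}\lesssim\|f\|_{X_\epsilon}\le\min\big(\|f\|_X,(1+|\lambda|)^{-1/4}\|f\|_{B^1}\big).\tag{3.5}$$

For $t\ne0$ with $|\arg t|\le\pi/8$ define
$$S_F(t)=\frac1{2\pi i}\int e^{\lambda t}R_F(\lambda)\,d\lambda,$$
integrating over the boundary of $\mathcal S\cap\{|\lambda+c_0|\ge1/|t|\}$. The family $R_F$ satisfies the resolvent identity. The usual contour arguments therefore give the semigroup law and
$$S_F(t)R_F(0)=R_F(0)S_F(t)=R_F(0)-\int_0^tS_F(s)\,ds.\tag{3.6}$$

**Proposition 9.** There is $c>0$ such that, uniformly for $F\in\mathcal O$ and $\omega\in\mathcal W$,
$$\|S_F(t)f\|_\omega\lesssim\|f\|_\omega,\qquad\|\nabla S_F(t)f\|_{\mathcal A}\lesssim m(|t|,f),$$
where
$$m(t,f)=e^{-ct}\sum_j\min(2^jt^{-3/4},t^{-5/4})\|\Delta_jf\|.$$
The first two derivatives of $S_F(t)$ in $F$ obey the same bounds. Moreover
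$$\int_0^Tm(t,f)\,dt\lesssim\|f\|_{X_{\sqrt T}}\quad(T\le1),\qquad\int_0^\infty m(t,f)\,dt\lesssim\|f\|_X.\tag{3.7}$$
If $f\in X$ is $F$-solenoidal, then $S_F(t)f\to f$ in $X$ as $t\downarrow0$.

*Proof.* Integrating (3.4) and (3.5) gives the first bound, together with
$$\|S_F(t)f\|_{B^1}\lesssim e^{-c|t|}|t|^{-1/2}\|f\|_{B^0},\qquad\|\nabla S_F(t)f\|_{\mathcal A}\lesssim e^{-c|t|}|t|^{-3/4}\|f\|_{B^1}.$$
Composing these gives $\|\nabla S_F(t)f\|_{\mathcal A}\lesssim e^{-c|t|}|t|^{-5/4}\|f\|_{B^0}$. Apply the better bound to each $\Delta_jf$. Cauchy's estimates handle the derivatives in $F$, and (3.7) follows by termwise integration.

Let $f$ be solenoidal and choose band-limited $f_n\in V$ tending to $f$ in $X$. For $\lambda>0$ let $(v,p)=\mathcal T_{\lambda,F}^{-1}(Jf,0)$. Then $\mathcal T_{\lambda,F}(\lambda v-f_n,\lambda p)$ is the functional
$$(\phi,r)\mapsto\int(f-f_n)\cdot(\lambda J\phi+A\nabla r_2)-\sigma_F(f_n,0):\nabla\phi+r_1A:\nabla f_n .$$
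Proposition 7 gives $\|\lambda v-f_n\|_X\lesssim\|f-f_n\|_X+\epsilon\|\nabla f_n\|_X$. Letting $\lambda\to\infty$ and then $n\to\infty$ shows that $f$ lies in the closure of the common range of the operators $R_F(\lambda)$. On that closure $S_F(t)\to I$ strongly, by (3.6). ∎

## 4. Proof of Theorem 1

Take $\bar F$ to be the given initial gradient, and let $F_0$ vary in the concentric ball $\frac12\mathcal O$. Plancherel's theorem gives $\|\nabla\tilde h\|_X\lesssim\|h\|_Y\lesssim\|F-I\|_{\mathcal A}$. So $\mathbf f:\mathcal O\to X$ is holomorphic, with $\|\mathbf f(F)\|_X\lesssim\|h\|_Y$. The equations imposed on a solution at time $t$ are equivalent to
$$v=R_F(0)(\mathbf f(F)-v_t).\tag{4.1}$$

**The fixed point.** Let $T\le1$, $\epsilon=\sqrt T$, and $\kappa\in\mathbb C$ with $|\kappa-1|<1/4$. The unknowns are $\varphi\in L^1(0,T;X_\epsilon)$ and a gradient $G\in L^1(0,T;\mathcal A)$. We use the norm
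$$\varrho=M\|\varphi\|_{L^1X_\epsilon}+\|G\|_{L^1\mathcal A}$$
with a large constant $M$. Put $F(t)=F_0+\int_0^tG$. For a fixed parameter $F\in\mathcal O$ put
$$u(t,F)=S_F(\kappa t)v_0+\int_0^tS_F(\kappa(t-s))\varphi(s)\,ds .$$
Define
$$\Psi(\varphi,G)(t)=\Big(\kappa\mathbf f(F(t))-\partial_Fu(t,F(t))[G(t)],\ \ \kappa\nabla u(t,F(t))\Big).$$

Let $D=\|v_0\|_{X_\epsilon}+T\|h_0\|_Y$. The majorant $m$ does not depend on $F$, so (3.7) bounds the second component of $\Psi$ in $L^1\mathcal A$ by $C(D+\varrho/M)$. The same quantity bounds $u$ and $\partial_Fu$ in $X_\epsilon$, uniformly in $t$. Also $\|\mathbf f(F(t))\|_X\lesssim\|h_0\|_Y+\varrho$. Thus
$$\|\Psi(\varphi,G)\|\le CMD+C\varrho\,(M^{-1}+MT+MD+\varrho).$$

Choose $M$ large, and then $\varrho_0,\tau,D_0$ small. For $T\le\tau$, $D<D_0$ and $\varrho<\varrho_0$, the right side is at most $CMD+\varrho/16\le\varrho_0/8$. The map $\Psi$ is holomorphic in $(\varphi,G,F_0,v_0,\kappa)$. By Cauchy's estimate it is a $\frac14$-contraction on $\{\varrho\le\varrho_0/2\}$.

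The fixed point satisfies $\varrho\lesssim D$, is holomorphic in $(F_0,v_0,\kappa)$, and is real for real parameters. By (2.1), **the condition $D<D_0$ holds for arbitrary data once $T$ is small**. It is also an open condition on the data.

**Analyticity.** Take the fixed point for $\kappa=1$ and set $v(t)=u(t,F(t))$, so that $\nabla v=G$. For $3/4<\kappa\le1$, the pair $\kappa(\varphi,G)(\kappa\,\cdot)$ is the fixed point with parameter $\kappa$. Hence, for each $t\in(0,T]$,
$$\kappa\mapsto\Big(\int_0^{\kappa t}\varphi,\ F(\kappa t)-F_0,\ v(\kappa t)\Big)$$
extends holomorphically to $|\kappa-1|<1/4$, with bound $CD$. Therefore $\varphi,F,v$ are analytic on $(0,T]$, and
$$\|\nabla v\|_{L^1(0,T;\mathcal A)}+t^k\|\partial_t^kv(t)\|_{X_\epsilon}+t^k\|\partial_t^k(F(t)-F_0)\|_{\mathcal A}\le C_kD\qquad(k\ge0).\tag{4.2}$$

**The equations.** Since $\varphi$ is smooth for $t>0$, the function $u$ is $C^1$ in $(t,F)$ there. By (3.6), $u=R_F(0)(\varphi-\partial_tu)$. The chain rule and the fixed point equation give $\varphi-\partial_tu=\mathbf f(F)-v_t$ at $F=F(t)$. This proves (4.1). Next,
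$$\|v(t)-S_{F_0}(t)v_0\|_X\lesssim\|F(t)-F_0\|_{\mathcal A}\|v_0\|_X+\int_0^t\|\varphi\|_X,$$
so $v(t)\to v_0$ by Proposition 9. Finally,
$$(\nabla v,p)=L_0\mathcal T_{0,F}^{-1}\big(J(\mathbf f(F)-v_t),0\big).\tag{4.3}$$
By Lemma 8, the solution operator here is bounded from $X$ to $\mathcal A$ and holomorphic in $F$. This proves existence and part 2. Part 3 follows from the holomorphic dependence on the data.

**Uniqueness.** Consider any solution with $F(t)\in\mathcal O$. Differentiate $S_{F(s)}(t-s)v(s)$ in $s$, using (3.6) and (4.1). As $s\uparrow t$ this expression tends to $v(t)$, because $v(t)$ is $F(t)$-solenoidal and $S_F$ is uniformly Lipschitz in $F$. Hence
$$v(t)=S_{F_0}(t)v_0+\int_0^t\Big\{\partial_FS_{F(s)}(t-s)[\nabla v(s)]\,v(s)+S_{F(s)}(t-s)\mathbf f(F(s))\Big\}ds.\tag{4.4}$$
Let $n_T(v)=\sup_{[0,T]}\|v\|_{X_{\sqrt T}}+\|\nabla v\|_{L^1(0,T;\mathcal A)}$. By (2.1), $n_T(v)\to0$ as $T\to0$. For two solutions with the same data, (4.4) and Proposition 9 give
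$$n_T(v_1-v_2)\le C\big(T+n_T(v_1)+n_T(v_2)\big)\,n_T(v_1-v_2).$$
So they agree for a short time, and then throughout by continuation.

**Continuation.** Suppose $T^*<\infty$ and $\nabla v\in L^1(0,T^*;\mathcal A)$. Then $F(t)$ converges. Its limit is a configuration gradient, because $J_t=A:\nabla v=0$. Centre $\mathcal O$ at this limit and apply (4.4) from a time close to $T^*$. Gronwall's lemma bounds $\|v\|_X$, and dominated convergence then shows that $v(t)$ converges in $X$. The solution therefore extends past $T^*$, which proves part 4. ∎

**Remark.** If $\eta_0$ is bi-Lipschitz, so is $\eta(t)$ while $\|F(t)-F_0\|_\infty$ is small. The Eulerian solution is then strong for $t>0$. Indeed, $(\nabla v\,F^{-1},p)$ is determined algebraically by $\Pi$ and $\nabla'\eta$, and both belong to $L^\infty\cap H^1_{\rm loc}(\overline\Omega)$. So the Eulerian velocity and pressure are locally $H^2$ and $H^1$ up to the boundary.

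## 5. The linearized problem over a curved bottom

In this section $F=\bar F=F_*$, and we drop this subscript. Put $\gamma w=w^3|_\Sigma$ and $\mathcal Gh=F^{-T}\nabla\tilde h$, so that $\|\mathcal Gh\|_X\lesssim\|h\|_Y$.

If $A:\nabla w=0$ and $w|_{\Sigma_b}=0$, integration in $z$ gives $\gamma w=-\operatorname{div}'\int_{-1}^0(A^Tw)'dz$. This controls the $B^0$ norm of $\gamma w$, while $\|\nabla'w\|_{\mathcal M}$ controls its $B^2$ norm. Thus
$$\|\gamma w\|_Z\lesssim\|\nabla w\|_{\mathcal A}.\tag{5.1}$$

**Proposition 10.** Suppose $w\in C^1([0,T];X)$ and $h\in W^{1,1}(0,T;Z)$ satisfy
$$w=R(0)(f-g\mathcal Gh-w_t),\qquad h_t=\gamma w+k .$$
Then, uniformly in $T$,
$$\sup_{[0,T]}\big(\|w\|_X+\|h\|_Z\big)+\int_0^T\big(\|\nabla w\|_{\mathcal A}+\|h\|_Y\big)\lesssim\|w(0)\|_X+\|h(0)\|_Z+\int_0^T\big(\|f\|_X+\|k\|_Z\big).$$

*Proof.* Define $K(\lambda)=g\gamma R(\lambda)\mathcal G$. By (3.5) and (5.1),
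$$\|K(\lambda)h\|_Z\lesssim\|h\|_Y\le\|h\|_Z\qquad(\lambda\in\mathcal S).$$
Hence, for $|\lambda|$ at least some $\lambda_1\ge1$, the inverse $E(\lambda)=(\lambda+K(\lambda))^{-1}$ exists on $Z$. It is bounded by $2/|\lambda|$ in both the $Z$ and the $Y$ norm.

In Steps 1–3 we take $0<|\lambda|\le\lambda_1$ and $|\arg\lambda|\le\pi/2+\theta$, with $\theta>0$ small. We use the horizontal multipliers
$$\mu(\zeta)=\min(|\zeta|^2,|\zeta|^{-1}),\qquad\rho=(|\lambda|+\mu)^{1/2}.$$
Write $\mu_j=\min(4^j,2^{-j})$, and note that $\|h\|_Y\sim\|\mu h\|_Z$. A superscript $0$ refers to the flat case $F=I$.

*Step 1: coercivity.* For $h\in L^2(\Sigma)$ define
$$\langle\mathcal Bh,(\phi,r)\rangle=\int_\Sigma h\phi^3-\int_\Omega\tilde hA:\nabla\phi .$$
For $h\in H^{1/2}$ this equals $\int A\nabla\tilde h\cdot\phi$. Thus $K=g\mathcal B^*\mathcal T_\lambda^{-1}\mathcal B$.

The first formula at high frequencies and the second at low frequencies give $\|\mathcal B^0h\|_{H_1^*}\lesssim\|\mu^{1/2}h\|$. Also
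$$\langle(\mathcal B-\mathcal B^0)h,(\phi,r)\rangle=\int_{z<-d}(A-I)\nabla\tilde h\cdot\phi,\qquad\|\nabla\tilde h\|_{L^2(z<-d)}\lesssim\|\mu^{1/2}h\|.\tag{5.2}$$
So $\mathcal B\mu^{-1/2}$ and its transpose are bounded, both between the Hilbert spaces and between their $B_\omega$ versions for $\omega\in\mathcal W$.

Let $(w,p)=\mathcal T_\lambda^{-1}\mathcal Bh$. Testing with $(\bar w,0)$ gives
$$\operatorname{Re}\langle Kh,\bar h\rangle=g\operatorname{Re}\lambda\int J|w|^2+\frac{g\nu}2\int J|\mathbb D_Fw|^2\gtrsim\|w\|_{H^1}^2 .$$
With $q=\tilde h-p$, the equation also gives
$$\Big|\int_\Omega qA:\nabla\phi-\int_\Sigma h\phi^3\Big|\lesssim\|w\|_{H^1}\|\phi\|_{H^1}\qquad(\phi\in V).$$
By Lemma 6(b), $q=q_1+q_2$ with $\|q_1\|+\|\nabla q_2\|\lesssim\|w\|_{H^1}$. Integrate the $q_2$ term by parts using (3.1), and use that the trace maps $V$ onto $H^{1/2}(\Sigma)^3$. This yields $\|h-q_2|_\Sigma\|_{H^{-1/2}}\lesssim\|w\|_{H^1}$.

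The trace inequality gives $\|\mu^{1/2}(q_2|_\Sigma)\|\lesssim\|\nabla q_2\|$. Hence $\|\mu^{1/2}h\|\lesssim\|w\|_{H^1}$.

For $\alpha=\langle(\lambda+K)h,\bar h\rangle$ we have shown
$$\operatorname{Re}\alpha\ge c\|\mu^{1/2}h\|^2-\theta|\lambda|\|h\|^2,\qquad|\lambda|\|h\|^2\le|\alpha|+C\|\mu^{1/2}h\|^2 .$$
For small $\theta$ it follows that $|\alpha|\gtrsim\|\rho h\|^2$. By the Lax–Milgram lemma, $E$ exists on $L^2(\Sigma)$ and $\rho E\rho$ is uniformly bounded. The same holds for $E^0$.

*Step 2: extrapolation.* Give $L^2(\Sigma)$ the norm $\|\rho h\|$. On $H_1\times L^2(\Sigma)$ consider the operator
$$(U,h)\mapsto(\mathcal T_\lambda U+g\mathcal Bh,\ \lambda h-\mathcal B^*U).$$
Its Schur complement is $\lambda+K$. By Step 1, this operator and its flat version are uniformly bounded and uniformly invertible.

By (5.2), their difference has the form $L^*aL$. Here $a\in\mathcal M$ is independent of $\lambda$, and
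$$L(w,p,h)=(w,\lambda w,\nabla w,p,\mathbf 1_{z<-d}\nabla\tilde h).$$
Lemma 5 gives, for $\omega\in\mathcal W$,
$$\|\rho Ek\|_\omega\lesssim\|\rho^{-1}k\|_\omega.\tag{5.3}$$

*Step 3: one more derivative.* For $\omega\in\mathcal W$ put $\omega_j^+=\max(1,2^j)\omega_j$. We claim that
$$\|\mu^{-1/2}(K-K^0)h\|_{\omega^+}\lesssim\|\mu^{1/2}h\|_\omega.\tag{5.4}$$
The blocks $j\le0$ are controlled by Proposition 7 and the bounds on $\mathcal B$.

For the other blocks let $U=(w,p)=\mathcal T_\lambda^{-1}\mathcal Bh-(\mathcal T^0_\lambda)^{-1}\mathcal B^0h$. Then $\|U\|_\omega\lesssim\|\mu^{1/2}h\|_\omega$ and $(K-K^0)h=g\gamma w$. Moreover, $\mathcal T^0_\lambda U$ annihilates test functions supported in $\{z\ge-d\}$.

Choose a smooth cutoff $\chi(z)$ supported there and equal to $1$ near $0$. Then
$$\langle\mathcal T^0_\lambda(\chi\Delta_jU),\Phi\rangle=\langle\mathcal T^0_\lambda(\chi\Delta_jU),\Phi\rangle-\langle\mathcal T^0_\lambda\Delta_jU,\chi\Phi\rangle .$$
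Each term of this commutator contains an undifferentiated velocity, belonging either to $\Delta_jU$ or to $\Phi$. We may localize $\Phi$ to frequencies $|\zeta|\sim2^j$, so that factor gains $2^{-j}$. Invertibility of $\mathcal T_\lambda^0$ and the trace theorem give, for $j>0$,
$$2^{j/2}\|\Delta_j\gamma w\|\lesssim\|\chi\Delta_jU\|_{H_1}\lesssim2^{-j}\|\Delta_jU\|_{H_1}.$$
This proves (5.4).

Now $E=E^0-E^0(K-K^0)E$, and $\rho E^0\rho$ is a bounded Fourier multiplier. Since $\rho\ge\mu^{1/2}$, (5.4) shows that (5.3) also holds with $\omega^+$ in place of $\omega$. Choosing $\omega_j=\max(1,2^j)$, and then $\omega_j=\min(2^j,2^{j/2})$, we obtain
$$|\lambda|^{1/2}\|Ek\|_Z\lesssim\|\rho^{-1}k\|_Z,\qquad\|Ek\|_Y\lesssim\|\mu^{1/2}\rho^{-1}k\|_Z.\tag{5.5}$$
Both bounds also hold for $|\lambda|\ge\lambda_1$, by the first paragraph of the proof.

*Step 4: integration in time.* By (5.5), $\|Ek\|_Y+|\lambda|\|Ek\|_Z\lesssim\|k\|_Z$. Also $\partial_\lambda E=-E(1+\partial_\lambda K)E$, and $\partial_\lambda K$ is bounded on $Z$ by Cauchy's estimate in $\mathcal S$. So $\|\partial_\lambda Ek\|_Y\lesssim\|Ek\|_Z$. For $k$ with spectrum in $|\zeta|\sim2^j$, it follows that
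$$\|Ek\|_Y\lesssim\mu_j^{1/2}|\lambda|^{-1/2}\|k\|_Z,\qquad\|\partial_\lambda Ek\|_Y\lesssim\mu_j^{-1/2}|\lambda|^{-1/2}\|k\|_Z .$$

Let $\mathcal U(t)=\frac1{2\pi i}\int e^{\lambda t}E(\lambda)\,d\lambda$, integrating over the boundary of $\{|\arg\lambda|\le\pi/2+\theta,\ |\lambda|\ge1/t\}$. It is uniformly bounded on $Z$ and has Laplace transform $E$. Estimate it once directly, and once after an integration by parts in $\lambda$. For $k$ as above,
$$\|\mathcal U(t)k\|_Y\lesssim\min\big(\mu_j^{1/2}t^{-1/2},\ \mu_j^{-1/2}t^{-3/2}\big)\|k\|_Z .$$
The time integral of the minimum equals $4$. Summing over $j$ gives
$$\int_0^\infty\|\mathcal U(t)k\|_Y\,dt\lesssim\|k\|_Z\qquad(k\in Z).\tag{5.6}$$

*Step 5: conclusion.* Return to the functions in the statement. As in (4.4), $w=S(t)w(0)+S*(f-g\mathcal Gh)$. Hence
$$h_t+g\gamma S*\mathcal Gh=k_1:=k+\gamma\big(S(t)w(0)+S*f\big).$$
By (3.7) and (5.1), $\|k_1\|_{L^1Z}$ is bounded by the right side of the asserted estimate. For the same reason, $\|\gamma S*\mathcal Gh\|_{L^1(0,t;Z)}\lesssim\|h\|_{L^1(0,t;Y)}$.

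Extend $k_1$ by zero. Picard iteration and Gronwall's lemma show that this Volterra equation has a unique solution in $Z$ on $[0,\infty)$, of at most exponential growth. Taking Laplace transforms gives $h=\mathcal U(t)h(0)+\mathcal U*k_1$. The bounds for $h$ now follow from (5.6) and the boundedness of $\mathcal U$. Those for $w$ follow from Proposition 9. ∎

## 6. Proofs of Theorem 2 and Corollary 3

**Proof of Theorem 2.** Use Section 4 with $\bar F=F_*$ and the fixed time step $\tau$. Let $\mathcal N(T)$ be the left side of (1.4) restricted to $[0,T]$. Put
$$\mathcal N_0=\|v_0\|_X+\|h_0\|_Z,\qquad D(t)=\|v(t)\|_X+\|h(t)\|_Y .$$
Assume, for a small $\delta_1\ge\delta$, that
$$\sup_{[0,T]}\|v\|_X+\int_0^T\|\nabla v\|_{\mathcal A}\le\delta_1.\tag{6.1}$$

*The surface.* Since $\|v\|_{\mathcal M}\lesssim\|\nabla v\|_{\mathcal M}$, we have $\|F-F_*\|_{\mathcal A}+\|h\|_{B^1}\lesssim\delta_1$. On $\Sigma$, the vector $N'$ is bilinear in $\nabla'h$ and $\nabla'\eta'$. Lemma 4 therefore gives
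$$\|N'\|_{B^0(\Sigma)}+\|N^3-1\|_{B^1(\Sigma)}\lesssim\delta_1 .$$
Incompressibility gives $N^3v^3=-N'\cdot v'-\operatorname{div}'\int_{-1}^0(A^Tv)'dz$ on $\Sigma$. Consequently
$$\|h_t\|_Z=\|\gamma v\|_Z\lesssim\|\nabla v\|_{\mathcal A},\qquad\|(e_3-N)\cdot v\|_{B^0(\Sigma)}\lesssim\delta_1\|\nabla v\|_{\mathcal A}.\tag{6.2}$$
In particular $h\in W^{1,1}(0,T;Z)$, $D\lesssim\delta_1$, and $\mathcal N(T)<\infty$.

*Local smoothing.* By (4.2) and (6.2), $\mathcal N(T)\lesssim\mathcal N_0$ if $T\le\tau$. Suppose that $T>\tau$. For $t\in[\tau,T]$ apply (4.2) and (4.3) with initial time $t-\tau$. With $W=(\nabla v,p)$, this gives at time $t$
$$\|v_t\|_X+\|h\|_Y+\|W\|_{\mathcal A}+\|W_t\|_{\mathcal A}\lesssim D(t-\tau).\tag{6.3}$$

*Reduction to the linear problem.* Put $\Gamma=(a(F_*)-a(F))W$, so that
$$\mathcal T_{0,F_*}(v,p)=\big(J(\mathbf f(F)-v_t),0\big)+L_0^*\Gamma .$$
By (6.3), $\|\Gamma\|_{\mathcal A}+\|\Gamma_t\|_{\mathcal A}\lesssim\delta_1D(t-\tau)$. Let $u$ be the velocity component of $\mathcal T_{0,F_*}^{-1}L_0^*\Gamma$. Proposition 7 and Lemma 8 give
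$$\|\nabla u\|_{\mathcal A}+\|u_t\|_X\lesssim\delta_1D(t-\tau).\tag{6.4}$$

The pair $(w,h)$, with $w=v-u$, solves the system of Proposition 10 on $[\tau,T]$ with
$$f=-u_t+(1-J/J_*)v_t-gJ_*^{-1}(A-A_*)\nabla\tilde h,\qquad k=\gamma u .$$
Estimates (6.3) and (6.4) bound $\|f\|_X+\|k\|_{B^2}$ by $C\delta_1D(t-\tau)$.

For the low frequencies of $k$, integrate $A_*:\nabla u=(A_*-A):\nabla v$ in $z$:
$$k=(e_3-N)\cdot v|_\Sigma-\operatorname{div}'\int_{-1}^0\big(A_*^Tu-(A_*-A)^Tv\big)'dz .$$
By (6.2)–(6.4), $\|k\|_{B^0}\lesssim\delta_1D(t-\tau)$ as well.

*Closing the estimate.* We have $\sup_{[0,T]}D+\int_0^TD\lesssim\mathcal N(T)$. Proposition 10 and (6.4) therefore give
$$\mathcal N(T)\le C\mathcal N_0+C\delta_1\mathcal N(T).$$
Fix $\delta_1$ small, so that $\mathcal N(T)\le2C\mathcal N_0$. For $\delta\ll\delta_1$ this strictly improves (6.1). Continuity and part 4 of Theorem 1 give global existence and (1.4).

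Finally, $F_t\in L^1(0,\infty;\mathcal A)$ and $h_t\in L^1(0,\infty;Z)$, so $F$ and $h$ converge. The limit of $h$ is zero because $\int_0^\infty\|h\|_Y<\infty$. By (4.2) with $k=0$, $\|v(t)\|_X\lesssim\int_{t-\tau}^tD\to0$. ∎

**Proof of Corollary 3.** For $f\in B^1\cap B^2$ on $\mathbb R^2$ put
$$\mathcal E_mf=f+\sum_{j>m}(e^{z|\nabla'|}-1)\Delta_jf .$$
Then $\|(\mathcal E_mf,\nabla\mathcal E_mf)\|_{\mathcal A}\le C_m\|f\|_{B^1\cap B^2}$. As $m\to\infty$, both $\mathcal E_mf-f$ and $\partial_z\mathcal E_mf$ tend to zero uniformly. Define
$$\eta_0(x)=x+\big[(1+z)\,\mathcal E_mh_0(x',z)+\chi(z)\,\mathcal E_m\beta(x',-1-z)\big]e_3,$$
where $\chi$ is smooth, $\chi(-1)=1$ and $\chi(0)=0$. Its Jacobian is $1+h_0+\beta\,\partial_z\chi+o(1)$.

For the local statement take $\chi=-z$ and $m$ large. Then $\eta_0$ is a bi-Lipschitz configuration onto $\Omega_0$. By interpolation, $v_0=u_0\circ\eta_0\in(L^2,H^1)_{1/2,1}\subset X$. This field is $F_0$-solenoidal, so Theorem 1 applies.

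For the global statement choose $c>1$ with $c\sup\beta<1$. Take $\chi$ vanishing near $0$, with $-c\le\partial_z\chi\le0$. Fix $m$ large, and let $\eta_*$ be the above map with $h_0=0$. Then $\eta_*$ is a configuration equal to the identity near $\Sigma$, and $\|F_0-F_*\|_{\mathcal A}\lesssim\|h_0\|_Z$. Theorem 2 applies. By (1.4), $\eta(t)$ stays bi-Lipschitz for all time if $\delta$ is small. ∎
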